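\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\dra}[1]{\overset{#1}{\dashrightarrow}}
\newcommand{\ltri}{{\vartriangleleft}}
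\newcommand{\rtri}{{\vartriangleright}}

\begin{document}
\title[Abelian $n$-truncated categories]{Abelian $n$-truncated categories: intrinsic axioms and the reconstruction of $t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abelian $n$-truncated categories were introduced by Mochizuki, Nakaoka and Ogawa to axiomatize extended hearts without using an enhancement. By definition they carry an extriangulated structure, a pretriangulated structure, and natural transformations linking the two.

In this article, we prove that the extriangulated structure determines all the rest. An extriangulated category is quasi-triangulated if and only if its deflations and its inflations belong to orthogonal factorization systems. Abelian $n$-truncated categories are characterized by a one-sided condition of the same kind, and exact functors between them preserve the whole structure.

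Finally, we show that bounded $t$-structures on arbitrary triangulated categories amount to towers of abelian $n$-truncated categories. This yields a criterion for being an extended heart, and shows that every first-order property of extended hearts follows from the axioms at some finite level.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Two facts underlie the classical theory of hearts. Being abelian is a property of an additive category and involves no choice. Moreover, the abelian categories are exactly the hearts of $t$-structures \cite{BBD}.

The higher analogue of a heart is the \emph{$n$-extended heart} $\CT^{[-n+1,0]}=\CT^{\ge -n+1}\cap\CT^{\le0}$. Both facts extend to it in the presence of an enhancement. The appropriate notions are the abelian $(n,1)$-categories of Stefanich \cite{Ste} and the abelian $n$-truncated DG-categories of Mochizuki \cite{Moc}. These are the extended hearts of enhanced $t$-structures by \cite[Section~6.3]{Ste} and \cite[Theorem~5.4]{Plo}.

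For arbitrary triangulated categories, Mochizuki, Nakaoka and Ogawa \cite{MNO} introduced \emph{quasi-triangulated} and \emph{abelian $n$-truncated} categories. They proved that the heart of every $n$-cotorsion pair is abelian $n$-truncated. Their definition asks for an extriangulated structure, an adjoint pair $\Sigma\dashv\Omega$, classes of left and right triangles, and two connecting transformations. Our aim is to find out what becomes of the two classical facts in this setting.

Let $\CB$ be an extriangulated category. Denote by $\CM$ the class of morphisms right orthogonal to all deflations, and by $\CE$ the class of morphisms left orthogonal to all inflations. We consider the following conditions.
\begin{itemize}
\item[(DF)] Every morphism has the form $m\circ e$, where $e$ is a deflation and $m\in\CM$.
\item[(IF)] Every morphism has the form $i\circ q$, where $q\in\CE$ and $i$ is an inflation.
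\end{itemize}

\begin{introthm}[Theorem~\ref{thm:quasi}]\label{A}
An extriangulated category underlies a quasi-triangulated category if and only if it satisfies {\rm (DF)} and {\rm (IF)}. The quasi-triangulated structure is then unique up to a unique isomorphism.
\end{introthm}

Condition (DF) alone produces a loop functor $\Omega$ and a left triangulated structure. In the abelian case nothing needs to be assumed on the other side.

\begin{introthm}[Theorem~\ref{thm:abelian}, Corollary~\ref{cor:exact}]\label{B}
An extriangulated category underlies an abelian $n$-truncated category if and only if it satisfies {\rm (DF)}, every morphism in $\CM$ is an inflation, and $K\to0$ is an inflation precisely when $\Omega^{n-1}K=0$. Every exact functor between abelian $n$-truncated categories preserves $\Sigma$, $\Omega$, and the left and right triangles.
\end{introthm}

Thus the first classical fact survives: being abelian $n$-truncated is a property of an extriangulated category. For $n=1$, Theorem~\ref{B} says that an exact category whose morphisms are all admissible is abelian (see \cite[Section~8]{Buh}).

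It follows from Theorem~\ref{B} that the objects annihilated by $\Omega^r$ form an abelian $r$-truncated category $\tau_r\CB$ for each $r\le n$. We call $\CB$ a \emph{prolongation} of $\tau_r\CB$ to level $n$. A \emph{tower} is a sequence $\CB_1\subset\CB_2\subset\cdots$ in which each $\CB_{n+1}$ is a prolongation of $\CB_n$ to level $n+1$. The second classical fact takes the following form.

\begin{introthm}[Theorems~\ref{thm:tower} and~\ref{thm:finite}]\label{C}
\leavevmode
\begin{enumerate}
\item Taking extended hearts gives a bijection between equivalence classes of triangulated categories with a bounded $t$-structure and equivalence classes of towers. In particular, an abelian $n$-truncated category is an $n$-extended heart if and only if it occurs in a tower.
\item A small abelian $n$-truncated category with finite groups of morphisms and extensions is an $n$-extended heart if and only if it has a prolongation to every level.
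\item A first-order sentence holds in all $n$-extended hearts if and only if, for some $N$, it holds in all abelian $n$-truncated categories having a prolongation to level $N$.
\end{enumerate}
\end{introthm}

In this sense the axioms of \cite{MNO}, taken for all $n$ together, are equivalent to those of a triangulated category with a bounded $t$-structure. The result is a criterion and falls short of a full solution of the realization problem. We do not determine which abelian $n$-truncated categories have prolongations, nor whether the heart of an $n$-cotorsion pair always has one. We also say nothing about the existence of enhancements.

Several earlier results are close to ours. The necessity of the factorizations in Theorem~\ref{A} is essentially \cite[Propositions~1.2.7 and~1.2.8]{MNO}; what we add is sufficiency and uniqueness. Msapato \cite{Msa} treated the case where $\CM$ and $\CE$ consist of isomorphisms, which gives triangulated categories. Tattar \cite{Tat} treated the case where all morphisms are inflations, and related it to aisles. Our definition of $\Omega$ extends their construction, and Theorem~\ref{C} uses the stabilization of \cite{Hel,KV} as Tattar does. The factorization systems of \cite{XZZ} factor inflations or deflations, rather than all morphisms, and correspond to $s$-torsion pairs. The idea of a tower is modelled on the truncations of prestable $\infty$-categories \cite[Appendix~C]{Lur}.

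Section~\ref{sec:1} constructs the pretriangulated structure and proves Theorem~\ref{A}. Section~\ref{sec:2} is devoted to Theorem~\ref{B} and to truncations. Finally, Section~\ref{sec:3} proves Theorem~\ref{C}.

Throughout, $(\CB,\BF,\ft)$ is an extriangulated category in the sense of \cite{NP}, and $n$ is a positive integer. Subcategories are full and closed under isomorphisms. We often write $gf$ for $g\circ f$.

\section{Pretriangulated structures from factorizations}\label{sec:1}

\subsection{Conventions}

We write $A\xto{f}B\xto{g}C\dra{\delta}$ for a conflation realizing $\delta\in\BF(C,A)$. Besides the axioms (ET3), (ET4) and their duals, we use the following results and their duals.

\begin{fact}\label{fact:ET}
\leavevmode
\begin{enumerate}
\item (\cite[Corollary~3.12]{NP}) A conflation as above gives, for every $T$, an exact sequence
\[
\CB(T,A)\to\CB(T,B)\to\CB(T,C)\xto{c\mapsto c^*\delta}\BF(T,A)\to\BF(T,B)\to\BF(T,C).
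\]
\item (\cite[Proposition~3.15]{NP}) Let $A_j\xto{x_j}B_j\xto{y_j}C\dra{\delta_j}$ $(j=1,2)$ be conflations. There are conflations
\[
A_1\xto{u_1}M\xto{v_1}B_2\dra{y_2^*\delta_1},\qquad A_2\xto{u_2}M\xto{v_2}B_1\dra{y_1^*\delta_2}
\]
with $v_2u_1=x_1$, $v_1u_2=x_2$ and $u_{1*}\delta_1+u_{2*}\delta_2=0$.
\item (\cite[Proposition~2.7]{Kla}) Suppose that every retraction in $\CB$ has a kernel. If $gf$ is an inflation, then so is $f$. If $gf$ is a deflation, then so is $g$.
\end{enumerate}
\end{fact}

A \emph{left triangulated structure} \cite{BM} consists of an additive endofunctor $\Omega$ and a class $\ltri$ of sequences $\Omega Y\xto{b}K\xto{k}X\xto{f}Y$, abbreviated $(b,k,f)$. The class is closed under isomorphisms and satisfies the following axioms.
\begin{itemize}
\item[(LT1)] The sequence $0\to X\xto{\id}X\to0$ belongs to $\ltri$, and every morphism $f$ occurs in some $(b,k,f)\in\ltri$.
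\item[(LT2)] If $(b,k,f)\in\ltri$, then $(-\Omega f,b,k)\in\ltri$.
\item[(LT3)] If $(b,k,f),(b',k',f')\in\ltri$ and $f'x=yf$, there is $\kappa$ with $k'\kappa=xk$ and $\kappa b=b'\circ\Omega y$.
\item[(LT4)] If $(b_f,k_f,f),(b_g,k_g,g)\in\ltri$ and $gf$ is defined, there are $(b_{gf},k_{gf},gf)\in\ltri$ and $(b_f\circ\Omega k_g,\alpha,\beta)\in\ltri$ such that
\[
k_{gf}\alpha=k_f,\qquad \alpha b_f=b_{gf}\circ\Omega g,\qquad k_g\beta=fk_{gf},\qquad \beta b_{gf}=b_g.
\]
\end{itemize}
Applying $\CB(T,-)$ to $\cdots\to\Omega K\to\Omega X\to\Omega Y\to K\to X\to Y$ gives the usual long exact sequence. By (LT3) and the five lemma, $(b,k,f)$ is determined by $f$ up to isomorphism. We call $K$ the \emph{fibre} of $f$. Right triangulated structures $(\Sigma,\rtri)$ are dual.

A \emph{pretriangulated structure} \cite{BR} consists of a left and a right triangulated structure and an adjunction $\Sigma\dashv\Omega$. We write $z^\dagger\colon X\to\Omega Y$ for the adjoint of $z\colon\Sigma X\to Y$, and $\eta$ for the unit. The following condition and its dual are required.
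\begin{itemize}
\item[(PT)] Let $X\xto{f}Y\xto{g}Z\xto{h}\Sigma X$ belong to $\rtri$ and let $\Omega Y'\xto{b}K'\xto{k}X'\xto{f'}Y'$ belong to $\ltri$. If $y\colon Z\to X'$ and $z\colon\Sigma X\to Y'$ satisfy $f'y=zh$, there is $x\colon Y\to K'$ with $kx=yg$ and $xf=bz^\dagger$.
\end{itemize}

\begin{definition}[{\cite[Definitions~1.2.1, 1.2.6 and~1.2.12]{MNO}}]\label{def:MNO}
A \emph{quasi-triangulated structure} on $(\CB,\BF,\ft)$ is a pretriangulated structure with natural transformations $\partial^-\colon\BF(C,A)\to\CB(\Omega C,A)$ and $\partial^+\colon\BF(C,A)\to\CB(C,\Sigma A)$ such that the following hold.
\begin{enumerate}
\item[(a)] Each conflation $A\xto{f}B\xto{g}C\dra{\delta}$ gives $(\partial^-\delta,f,g)\in\ltri$ and $(f,g,\partial^+\delta)\in\rtri$.
\item[(b)] $\Omega(\partial^+\delta)=-\eta_A\circ\partial^-\delta$.
\item[(c)] The middle morphism of a left triangle is an inflation, and that of a right triangle is a deflation.
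\end{enumerate}
A morphism $f$ is an \emph{$n$-monomorphism} if $\Omega^{n-1}f$ is monic and $\Omega^jf$ is invertible for $j\ge n$. The notion of an \emph{$n$-epimorphism} is dual. A quasi-triangulated category is \emph{abelian $n$-truncated} if $\Omega^n=0$, the inflations are the $n$-monomorphisms, and the deflations are the $n$-epimorphisms.
\end{definition}

\begin{fact}\label{fact:MNO}
In a quasi-triangulated category, the following statements and their duals hold.
\begin{enumerate}
\item (\cite[Proposition~1.2.7]{MNO}) Every morphism is a deflation followed by a $1$-monomorphism.
\item (\cite[Lemma~1.2.10]{MNO}) A morphism with fibre $K$ is an $n$-monomorphism if and only if $\Omega^{n-1}K=0$.
\item (\cite[Lemma~1.2.11]{MNO}) If $\Omega^n=0$, then every deflation is an $n$-epimorphism.
\end{enumerate}
\end{fact}

\subsection{The loop functor}

Recall that $m$ is \emph{right orthogonal} to $e$ if, whenever $mu=ve$, there is a unique $w$ with $we=u$ and $mw=v$. The class $\CM$ contains the isomorphisms and is closed under composition. Put
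\[
\CB^+=\{Z\mid 0\to Z\text{ is a deflation}\},\qquad \CB^-=\{K\mid K\to0\text{ is an inflation}\}.
\]
By Fact~\ref{fact:ET}(1) and its dual, a conflation $K\to0\to Z\dra{\omega}$ gives bijections
\begin{equation}\label{eq:rep}
\CB(K,A)\to\BF(Z,A),\ a\mapsto a_*\omega,\qquad\quad \CB(C,Z)\to\BF(C,K),\ c\mapsto c^*\omega.
\end{equation}

\begin{lemma}\label{lem:rot}
Let $A\xto{f}B\xto{g}C\dra{\delta}$ be a conflation.
\begin{enumerate}
\item If $K\to0\to C\dra{\omega}$ is a conflation and $u_*\omega=-\delta$, then $K\xto{u}A\xto{f}B\dra{g^*\omega}$ is a conflation.
\item If $A\to0\to Z\dra{\sigma}$ is a conflation and $v^*\sigma=-\delta$, then $B\xto{g}C\xto{v}Z\dra{f_*\sigma}$ is a conflation.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Fact~\ref{fact:ET}(2) with $\delta_1=\delta$ and $\delta_2=\omega$. Since $B_2=0$, the morphism $u_1$ is invertible, and we may assume $u_1=\id_A$. Then $v_2=f$, and $u_2=u$ by \eqref{eq:rep}. (2) is dual.
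\end{proof}

\begin{lemma}\label{lem:M}
The following holds.
\begin{enumerate}
\item Every $m\in\CM$ is monic, and $\CB(W,m)$ is bijective for all $W\in\CB^+$.
\item If $me\in\CM$, where $e$ is a deflation and $m$ is monic, then $e$ is invertible.
\item If {\rm (DF)} holds, then every retraction has a kernel. Hence Fact~\ref{fact:ET}{\rm (3)} applies.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use orthogonality to the deflations $T\to0$ and $0\to W$.

(2) Orthogonality gives $w$ with $we=\id$ and $mew=m$. Hence $ew=\id$.

(3) Write a retraction as $me$ by (DF). Then $m$ is a monic retraction, hence invertible. So the given retraction is a deflation. Its conflation splits and provides a kernel.
\end{proof}

Assume (DF) until the end of Section~\ref{subsec:left}. For each object $Y$, factor $0\to Y$ as a deflation $0\to Y^+$ followed by $\epsilon_Y\colon Y^+\to Y$ in $\CM$. By Lemma~\ref{lem:M}(1), $\epsilon_Y$ is a coreflection of $Y$ into $\CB^+$. Thus each $y\colon Y\to Y'$ induces $y^+\colon Y^+\to Y'^+$.

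\begin{definition}\label{def:Omega}
Choose a conflation $\Omega Y\to0\to Y^+\dra{\omega_Y}$ for each $Y$. For $y\colon Y\to Y'$ and $\delta\in\BF(C,A)$, define $\Omega y\colon\Omega Y\to\Omega Y'$ and $\partial^-\delta\colon\Omega C\to A$ by
\[
(\Omega y)_*\omega_Y=(y^+)^*\omega_{Y'},\qquad (\partial^-\delta)_*\omega_C=-\epsilon_C^*\delta.
\]
\end{definition}

These morphisms exist and are unique by \eqref{eq:rep}. By uniqueness, $\Omega$ is an additive functor with values in $\CB^-$, the map $\partial^-$ is additive, and
\begin{equation}\label{eq:nat}
\partial^-(a_*c^*\delta)=a\circ\partial^-\delta\circ\Omega c,\qquad \partial^-\omega_Y=-\Omega\epsilon_Y.
\end{equation}
For the last equality, note that $(\epsilon_Y)^+=\epsilon_{Y^+}$.

\begin{lemma}\label{lem:Omega}
The following holds.
\begin{enumerate}
\item $\Omega m$ is invertible for every $m\in\CM$.
\item For $Z\in\CB^+$, the maps $\partial^-\colon\BF(Z,A)\to\CB(\Omega Z,A)$ and $\Omega\colon\CB(Z,Y)\to\CB(\Omega Z,\Omega Y)$ are bijective.
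\item For every conflation $K\to0\to Z\dra{\sigma}$, the morphism $\partial^-\sigma\colon\Omega Z\to K$ is invertible.
\item If $z\colon Z\to Y$ satisfies $Z\in\CB^+$ and $\Omega z$ is invertible, then $z\in\CM$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{lem:M}(1), $m^+$ is invertible.

(2) The first map is bijective by \eqref{eq:rep}, since $\epsilon_Z$ is invertible. Every $z\colon Z\to Y$ is uniquely of the form $\epsilon_Y\bar z$, and $\Omega z=-\partial^-(\bar z^*\omega_Y)$ by \eqref{eq:nat}. Hence the second map is a composite of bijections.

(3) By (2) and \eqref{eq:rep}, the map $a\mapsto a\circ\partial^-\sigma=\partial^-(a_*\sigma)$ is bijective for every target. Apply the Yoneda lemma.

(4) Write $z=\epsilon_Y\bar z$. By (1), $\Omega\bar z$ is invertible. By (2), $\Omega$ is fully faithful on $\CB^+$, so $\bar z$ is invertible.
\end{proof}

\subsection{Left triangles}\label{subsec:left}

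\begin{definition}\label{def:left}
For a conflation $K\xto{k}X\xto{e}D\dra{\delta}$ and a morphism $m\colon D\to Y$ in $\CM$, we call
\begin{equation}\label{eq:std}
\Omega Y\xto{\ \partial^-\delta\circ(\Omega m)^{-1}\ }K\xto{\ k\ }X\xto{\ me\ }Y
\end{equation}
a \emph{standard left triangle}. Let $\ltri$ be the class of sequences isomorphic to standard ones.
\end{definition}

Axiom (LT1) is immediate from (DF). It suffices to check the other axioms on standard left triangles.

\begin{lemma}\label{lem:LT2}
The class $\ltri$ satisfies {\rm (LT2)}.
\end{lemma}
\begin{proof}
Consider \eqref{eq:std}. Write $k=m_1e_1$, with $m_1\in\CM$ and a conflation $L\xto{l}K\xto{e_1}D_1$. The composite $kl$ is an inflation, and it is zero. Thus $L\to0$ is an inflation by Fact~\ref{fact:ET}(3). By Lemma~\ref{lem:rot}(2), there is a conflation
\[
K\xto{e_1}D_1\xto{p}Z\dra{\delta'}\qquad\text{with }Z\in\CB^+.
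\]
Applying (ET3) to $(\id_K,m_1)$, we obtain $z\colon Z\to D$ with $zp=em_1$ and $z^*\delta=\delta'$.

For $W\in\CB^+$, the triple $(\id_K,m_1,z)$ maps the exact sequence
\[
\CB(W,K)\to\CB(W,D_1)\to\CB(W,Z)\to\BF(W,K)\to\BF(W,D_1)
\]
to the corresponding sequence for $\delta$. The map $\CB(W,m_1)$ is bijective. The map $\BF(W,m_1)$ is injective, because it is identified with $\CB(\Omega W,m_1)$. Hence $\CB(W,z)$ is bijective by the five lemma. So $z$ is a coreflection, and we may assume $Z=D^+$ and $z=\epsilon_D$.

Now $\delta'=\epsilon_D^*\delta$, and Lemma~\ref{lem:rot}(1) gives a conflation
\[
\Omega D\xto{\partial^-\delta}K\xto{e_1}D_1\dra{p^*\omega_D}.
\]
By \eqref{eq:nat}, we have $\partial^-(p^*\omega_D)=-\Omega(\epsilon_Dp)=-\Omega e\circ\Omega m_1$. Therefore the standard left triangle given by this conflation and $m_1$ is $(-\Omega e,\partial^-\delta,k)$. Through $\Omega m\colon\Omega D\to\Omega Y$, it is isomorphic to the rotation of \eqref{eq:std}.
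\end{proof}

\begin{lemma}\label{lem:LT3}
The class $\ltri$ satisfies {\rm (LT3)}.
\end{lemma}
\begin{proof}
Take \eqref{eq:std} and a primed copy of it, and suppose $m'e'x=yme$. Orthogonality gives $d\colon D\to D'$ with $de=e'x$ and $m'd=ym$. By (ET3)$^{\op}$, there is $\kappa$ with $k'\kappa=xk$ and $\kappa_*\delta=d^*\delta'$. Then
\[
\kappa\circ\partial^-\delta\circ(\Omega m)^{-1}=\partial^-\delta'\circ\Omega d\circ(\Omega m)^{-1}=\partial^-\delta'\circ(\Omega m')^{-1}\circ\Omega y.\qedhere
\]
\end{proof}

In \eqref{eq:std}, the morphism $k$ is a weak kernel of $me$, since $m$ is monic. Together with Lemma~\ref{lem:LT2}, this already gives the long exact sequences.

\begin{lemma}\label{lem:fibre}
The following are equivalent for a morphism $f$.
\begin{enumerate}
\item $f\in\CM$.
\item $f$ is monic and $\Omega f$ is invertible.
\item The fibre of $f$ is zero.
\end{enumerate}
\end{lemma}
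\begin{proof}
$(1)\Rightarrow(2)$ follows from Lemmas~\ref{lem:M} and~\ref{lem:Omega}, and $(2)\Rightarrow(3)$ from the long exact sequence. If $K=0$ in \eqref{eq:std}, then $e$ is invertible. This shows $(3)\Rightarrow(1)$.
\end{proof}

\begin{lemma}\label{lem:LT4}
The class $\ltri$ satisfies {\rm (LT4)}.
\end{lemma}
\begin{proof}
Let the standard left triangles on $f=m_1e_1$ and $g=m_2e_2$ come from conflations
\[
K_f\xto{k_f}X\xto{e_1}D_1\dra{\delta_1},\qquad K_g\xto{k_g}Y\xto{e_2}D_2\dra{\delta_2}.
\]
Write $e_2m_1=m_3e_3$, with $m_3\in\CM$ and a conflation $K_3\xto{k_3}D_1\xto{e_3}D_3\dra{\delta_3}$. By (ET3)$^{\op}$, there is $\kappa\colon K_3\to K_g$ with $k_g\kappa=m_1k_3$ and $\kappa_*\delta_3=m_3^*\delta_2$.

The triple $(\kappa,m_1,m_3)$ induces a morphism of long exact sequences. Here $m_1,m_3$ are monic, and $\Omega^jm_1,\Omega^jm_3$ are invertible for $j\ge1$. By the four and five lemmas, $\kappa$ is monic and $\Omega\kappa$ is invertible. Hence $\kappa\in\CM$ by Lemma~\ref{lem:fibre}.

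By (ET4)$^{\op}$, there are conflations
\[
K_{gf}\xto{k_{gf}}X\xto{e_3e_1}D_3\dra{\delta},\qquad K_f\xto{\alpha}K_{gf}\xto{\gamma}K_3\dra{k_3^*\delta_1}
\]
satisfying $k_{gf}\alpha=k_f$, $k_3\gamma=e_1k_{gf}$, $\gamma_*\delta=\delta_3$ and $\alpha_*\delta_1=e_3^*\delta$. The first conflation and $m_2m_3$ give a standard left triangle $(b_{gf},k_{gf},gf)$. Put $\beta=\kappa\gamma$. The second conflation and $\kappa$ give a standard left triangle ending in $(\alpha,\beta)$, whose first morphism is
\[
\partial^-\delta_1\circ\Omega k_3\circ(\Omega\kappa)^{-1}=\partial^-\delta_1\circ(\Omega m_1)^{-1}\circ\Omega k_g=b_f\circ\Omega k_g.
\]
Moreover, $k_g\beta=m_1k_3\gamma=fk_{gf}$. Applying $\partial^-$ to $\alpha_*\delta_1=e_3^*\delta$ and to $\beta_*\delta=m_3^*\delta_2$ gives $\alpha b_f=b_{gf}\circ\Omega g$ and $\beta b_{gf}=b_g$, respectively.
\end{proof}

Combining these lemmas, we obtain the following.

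\begin{proposition}\label{prop:left}
If $\CB$ satisfies {\rm (DF)}, then $(\Omega,\ltri)$ is a left triangulated structure on $\CB$.
\end{proposition}

\subsection{The quasi-triangulated structure}

Under (IF), the dual construction gives a reflection $\iota_A\colon A\to A^-$ into $\CB^-$ and a conflation $A^-\to0\to\Sigma A\dra{\sigma_A}$. It also gives a right triangulated structure $(\Sigma,\rtri)$, with $\partial^+$ defined by
\begin{equation}\label{eq:plus}
(\partial^+\delta)^*\sigma_A=-\iota_{A*}\delta.
\end{equation}

Assume both (DF) and (IF). Morphisms $z\colon\Sigma A\to Y$ and $a\colon A\to\Omega Y$ factor uniquely as $z=\epsilon_Y\bar z$ and $a=\bar a\iota_A$. We declare $a=z^\dagger$ when
\[
\bar z^*\omega_Y=-\bar a_*\sigma_A\qquad\text{in }\BF(\Sigma A,\Omega Y).
\]
By \eqref{eq:rep} and the definitions of $\Sigma$ and $\Omega$ on morphisms, this is a natural bijection. Thus $\Sigma\dashv\Omega$, and the definition of the adjunction is self-dual. Applying $\partial^-$ and using \eqref{eq:nat}, we get
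\begin{equation}\label{eq:adj}
z^\dagger=\Omega z\circ(\partial^-\sigma_A)^{-1}\circ\iota_A,\qquad \eta_A=(\partial^-\sigma_A)^{-1}\circ\iota_A.
\end{equation}

\begin{lemma}\label{lem:PT}
If {\rm (DF)} and {\rm (IF)} hold, then so do {\rm (PT)} and its dual.
\end{lemma}
\begin{proof}
By self-duality it suffices to prove (PT), for standard triangles. Let the right triangle come from $q\colon X\to X_1$ in $\CE$ and a conflation $X_1\xto{i}Y\xto{g}Z\dra{\delta}$. Thus $f=iq$ and $h=(\Sigma q)^{-1}\circ\partial^+\delta$. Let the left triangle come from $K'\xto{k}X'\xto{e}D\dra{\delta'}$ and $m\in\CM$.

Since $\Sigma X_1\in\CB^+$, we can write $z=mz_1\circ\Sigma q$ with $z_1\colon\Sigma X_1\to D$. As $m$ is monic, the hypothesis becomes $ey=z_1\circ\partial^+\delta$. Also $bz^\dagger=\partial^-\delta'\circ z_1^\dagger\circ q$. So we need $x$ with $kx=yg$ and $xi=\partial^-\delta'\circ z_1^\dagger$.

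Write $\iota=\iota_{X_1}$ and $\sigma=\sigma_{X_1}$. Realize $\iota_*\delta$ by $X_1^-\xto{i_0}Y_0\xto{g_0}Z$, and take $j\colon Y\to Y_0$ with $ji=i_0\iota$ and $g_0j=g$. By \eqref{eq:plus} and Lemma~\ref{lem:rot}(2),
\[
Y_0\xto{g_0}Z\xto{\partial^+\delta}\Sigma X_1\dra{i_{0*}\sigma}
\]
is a conflation. Applying (ET3)$^{\op}$ to $(y,z_1)$, we obtain $x_0\colon Y_0\to K'$ with $kx_0=yg_0$ and $(x_0i_0)_*\sigma=z_1^*\delta'$. The latter equality gives $x_0i_0\circ\partial^-\sigma=\partial^-\delta'\circ\Omega z_1$. By \eqref{eq:adj}, the morphism $x=x_0j$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:quasi}
An extriangulated category $\CB$ admits a quasi-triangulated structure if and only if it satisfies {\rm (DF)} and {\rm (IF)}. In this case any quasi-triangulated structure on $\CB$ is identified with the one constructed above by unique natural isomorphisms $\Omega'\cong\Omega$ and $\Sigma'\cong\Sigma$ compatible with the connecting transformations. These isomorphisms identify the adjunctions and the classes of triangles.
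\end{theorem}
\begin{proof}
\textbf{Step 1: Sufficiency.} Proposition~\ref{prop:left}, its dual and Lemma~\ref{lem:PT} give a pretriangulated structure. Conditions (a) and (c) of Definition~\ref{def:MNO} hold by construction. Applying $\partial^-$ to \eqref{eq:plus} gives $\partial^-\sigma_A\circ\Omega(\partial^+\delta)=-\iota_A\circ\partial^-\delta$. By \eqref{eq:adj}, this is (b).

\textbf{Step 2: Necessity.} Let $(\Sigma',\Omega',\rtri',\ltri',\partial'^{\pm})$ be a quasi-triangulated structure. By Fact~\ref{fact:MNO}(1) and duality, it suffices to show that each $1$-monomorphism $m$ belongs to $\CM$. We argue as in \cite[Proposition~1.2.8]{MNO}.

Let $K\xto{k}X\xto{e}D\dra{\delta}$ be a conflation, and suppose $mu=ve$. Then $uk=0$, so $u=w_0e$ for some $w_0$. Since $(v-mw_0)e=0$, we have $v-mw_0=a\circ\partial'^+\delta$ for a morphism $a$ with source $\Sigma'K$. As $\Omega'm$ is invertible, adjunction gives $a=ma'$. Now $w=w_0+a'\circ\partial'^+\delta$ satisfies $we=u$ and $mw=v$. It is unique because $m$ is monic.

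\textbf{Step 3: Uniqueness.} By Step~2, Fact~\ref{fact:MNO}(1) and Lemma~\ref{lem:M}(2), $\CM$ is the class of $1$-monomorphisms. In particular, $\Omega'\epsilon_Y$ is invertible. The long exact sequence of $\Omega Y\to0\to Y^+$ for the primed structure shows that $\partial'^-\omega_Y$ is invertible. Hence
\[
\phi_Y=-\partial'^-\omega_Y\circ(\Omega'\epsilon_Y)^{-1}\colon\Omega'Y\to\Omega Y
\]
is an isomorphism, and it is natural by Definition~\ref{def:Omega}. For $\delta\in\BF(C,A)$, we have
\[
\partial^-\delta\circ\phi_C=\partial'^-(\epsilon_C^*\delta)\circ(\Omega'\epsilon_C)^{-1}=\partial'^-\delta.
\]
This property determines $\phi$, as one sees by taking $\delta=\omega_Y$. Identify $\Omega'$ with $\Omega$ through $\phi$.

Take a standard left triangle \eqref{eq:std} and any $(b',k',me)\in\ltri'$. Since $(\partial^-\delta,k,e)\in\ltri'$, axiom (LT3) gives $\kappa$ with $k'\kappa=k$ and $\kappa\circ\partial^-\delta=b'\circ\Omega m$. As $m$ is monic and $\Omega m$ is invertible, $\kappa$ is invertible by the five lemma. Thus the two triangles are isomorphic, and $\ltri'=\ltri$.

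Dually, we identify $(\Sigma',\rtri',\partial'^+)$ with $(\Sigma,\rtri,\partial^+)$. Condition (b) for $\delta=\sigma_A$ determines $\eta_{A^-}$, since $\partial^-\sigma_A$ is invertible. Then $\eta_A$ is determined by naturality, since $\Sigma\iota_A$ is invertible.
\end{proof}

\section{Abelian \texorpdfstring{$n$}{n}-truncated categories}\label{sec:2}

\subsection{A one-sided characterization}

When (DF) holds, put $\tau_r\CB=\{X\mid\Omega^rX=0\}$ for $r\ge0$. In this subsection we study the following condition.
\begin{itemize}
\item[$(\mathrm{A}_n)$] $\CB$ satisfies (DF), every morphism in $\CM$ is an inflation, and $\CB^-=\tau_{n-1}\CB$.
\end{itemize}

\begin{lemma}\label{lem:An}
Assume $(\mathrm{A}_n)$. Then $\Omega^n=0$, and the following holds.
\begin{enumerate}
\item A morphism $f$ is an inflation if and only if its fibre lies in $\tau_{n-1}\CB$, if and only if $\Omega^{n-1}f$ is monic.
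\item $\CM$ consists of the inflations whose cone lies in $\tau_1\CB$.
\item Let $0\le j<n$ and $A\in\tau_{n-j}\CB$. There are conflations $P_i\to0\to P_{i+1}$ $(0\le i<j)$ with $P_0=A$. For any such conflations, $\Omega^jP_j\cong A$, and $\Omega^j\colon\CB(P_j,Y)\to\CB(\Omega^jP_j,\Omega^jY)$ is bijective for all $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Omega$ takes values in $\CB^-=\tau_{n-1}\CB$, we have $\Omega^n=0$. Note also that an inflation with cone $C$ has fibre $\Omega C$, by (LT2).

(1) The fibre of an inflation therefore lies in $\CB^-$. Conversely, suppose $K\in\CB^-$ in \eqref{eq:std}. Then $e$ is an inflation by Lemma~\ref{lem:rot}(2), and hence so is $me$. The second equivalence follows from the long exact sequence and $\Omega^n=0$.

(2) This follows from Lemma~\ref{lem:fibre}.

(3) Inductively, $P_i\in\tau_{n-j+i}\CB\subset\CB^-$ for $i<j$. So $P_{i+1}$ exists and lies in $\CB^+$, and $\Omega P_{i+1}\cong P_i$ by Lemma~\ref{lem:Omega}(3). Now apply Lemma~\ref{lem:Omega}(2) $j$ times.
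\end{proof}

We call $P_j$ a \emph{$j$-fold suspension} of $A$. The main point is that the one-sided condition forces the other factorization.

\begin{proposition}\label{prop:IF}
Condition $(\mathrm{A}_n)$ implies {\rm (IF)}.
\end{proposition}
\begin{proof}
Let $f\colon X\to Y$ be a morphism, with standard left triangle \eqref{eq:std}. Let $P$ be an $(n-1)$-fold suspension of $\Omega^{n-1}K\in\tau_1\CB$. By Lemma~\ref{lem:An}(3), there is $\alpha\colon P\to K$ with $\Omega^{n-1}\alpha$ invertible, and
\begin{equation}\label{eq:P}
\CB(P,\Omega T)=0\qquad\text{for all }T\in\CB.
\end{equation}
Since $\Omega^{n-1}k$ is monic, $k\alpha$ is an inflation. Take a conflation $P\xto{k\alpha}X\xto{q}X_1\dra{\rho}$. As $fk=0$, we can write $f=iq$. If $n=1$, we take $\alpha=\id$, $q=e$ and $i=m$.

\textbf{Step 1: $q$ is epic.} Suppose $vq=0$. Write $v=m'e'$, with $m'\in\CM$ and a deflation $e'\colon X_1\to D'$. The deflation $e'q$ is zero, so $D'\in\CB^+$ by Fact~\ref{fact:ET}(3). Choose a conflation $L\to0\to D'\dra{\omega}$; then $L\cong\Omega D'$. By (ET3)$^{\op}$, there is $a\colon P\to L$ with $a_*\rho=e'^*\omega$. We have $a=0$ by \eqref{eq:P}, and then $e'=0$ by \eqref{eq:rep}. Thus $v=0$.

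\textbf{Step 2: $q\in\CE$.} Let $s$ be an inflation, and suppose $su=vq$. By Lemma~\ref{lem:An}(1) and (3), the map $\CB(P,s)$ is injective. Hence $uk\alpha=0$, and $u=wq$ for some $w$. By Step~1, we have $sw=v$ and $w$ is unique.

\textbf{Step 3: $i$ is an inflation.} This is clear for $n=1$, so let $n\ge2$. Denote the fibre of $i$ by $K_i$. Applying (LT4) to $f=iq$, we obtain a left triangle
\[
\Omega K_i\to P\xto{\alpha'}K\to K_i\qquad\text{with }k\alpha'=k\alpha.
\]
The difference $\alpha'-\alpha$ factors through $\Omega Y$, so $\alpha'=\alpha$ by \eqref{eq:P}. Consider the part
\[
\Omega^{n-1}P\to\Omega^{n-1}K\to\Omega^{n-1}K_i\to\Omega^{n-2}P\to\Omega^{n-2}K
\]
of the long exact sequence. The first morphism is invertible. The last one is monic by Lemma~\ref{lem:Omega}(4), since $\Omega^{n-2}P\in\CB^+$. Hence $\Omega^{n-1}K_i=0$, and $i$ is an inflation by Lemma~\ref{lem:An}(1).
\end{proof}

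\begin{theorem}\label{thm:abelian}
An extriangulated category underlies an abelian $n$-truncated category if and only if it satisfies $(\mathrm{A}_n)$. The abelian $n$-truncated structure is then unique in the sense of Theorem~\ref{thm:quasi}.
\end{theorem}
\begin{proof}
Suppose that $\CB$ is abelian $n$-truncated. By Theorem~\ref{thm:quasi}, it satisfies (DF) and its structure is the canonical one. A morphism in $\CM$ has fibre $0$, and $K\to0$ has fibre $K$. So $(\mathrm{A}_n)$ follows from Fact~\ref{fact:MNO}(2).

Conversely, assume $(\mathrm{A}_n)$. By Proposition~\ref{prop:IF} and Theorem~\ref{thm:quasi}, $\CB$ is quasi-triangulated. By Lemma~\ref{lem:An}, $\Omega^n=0$ and the inflations are the $n$-monomorphisms. In view of Fact~\ref{fact:MNO}(3), it remains to show that every $n$-epimorphism $f\colon X\to Y$ is a deflation.

Take a right triangle $X\xto{f}Y\to C\to\Sigma X$. Then $\Sigma^{n-1}C=0$ by the dual of Fact~\ref{fact:MNO}(2). Write $f=me$ by (DF), and take a conflation $D\xto{m}Y\xto{p}A$. Here $A\in\tau_1\CB$, so $A\cong\Omega^{n-1}P$ for some $P$ by Lemma~\ref{lem:An}(3). Therefore
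\[
\CB(C,A)\cong\CB(\Sigma^{n-1}C,P)=0.
\]
Since $pf=0$, the morphism $p$ factors through $C$, so $p=0$. Thus $A\in\CB^+$ by Fact~\ref{fact:ET}(3). As $\Omega A=0$, Lemma~\ref{lem:Omega}(2) gives $A=0$. Hence $m$ is invertible and $f$ is a deflation.
\end{proof}

From now on, an abelian $n$-truncated category is simply an extriangulated category satisfying $(\mathrm{A}_n)$.

\subsection{Exact functors and truncations}

An \emph{exact functor} is an additive functor $G$ with a natural transformation $\psi\colon\BF\Rightarrow\BF'(G-,G-)$ such that $G$ takes realizations of $\delta$ to realizations of $\psi(\delta)$.

\begin{corollary}\label{cor:exact}
An exact functor $G\colon\CB\to\CB'$ between abelian $n$-truncated categories commutes with $\Omega$, $\Sigma$ and $\partial^\pm$ up to canonical isomorphisms. It preserves left and right triangles.
\end{corollary}
\begin{proof}
An object lies in $\tau_1\CB$ if and only if it is the term $P_0$ of a sequence of conflations $P_i\to0\to P_{i+1}$ $(0\le i<n-1)$. This follows from Lemma~\ref{lem:An}(3) and $\Omega^n=0$. Hence $G(\tau_1\CB)\subset\tau_1\CB'$, and $G$ preserves $\CM$ by Lemma~\ref{lem:An}(2).

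Thus $G\epsilon_Y$ and $\psi(\omega_Y)$ are admissible choices for $GY$ in Definition~\ref{def:Omega}. This gives $G\Omega\cong\Omega G$, compatibly with $\partial^-$, and $G$ preserves standard left triangles. The remaining assertions are dual.
\end{proof}

\begin{proposition}\label{prop:trunc}
Let $\CB$ be abelian $n$-truncated and let $1\le r\le n$. Then $\tau_r\CB$ is extension-closed in $\CB$. With the induced extriangulated structure it is abelian $r$-truncated, and its loop functor is the restriction of $\Omega$. In particular, $\tau_1\CB$ is abelian.
\end{proposition}
\begin{proof}
By the long exact sequences, $\tau_r\CB$ is closed under extensions and fibres. So its deflations are the deflations of $\CB$ between its objects.

Let $f=me\colon X\to D\to Y$ be the factorization in $\CB$ of a morphism of $\tau_r\CB$. Since $\Omega^rm$ is invertible, $D\in\tau_r\CB$. Hence $\tau_r\CB$ satisfies (DF), with the same factorizations and the same $\Omega$. By Lemma~\ref{lem:M}(2), its class $\CM$ is the restriction of that of $\CB$. The members of this class have their cones in $\tau_1\CB$, so they are inflations of $\tau_r\CB$.

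Finally, $K\to0$ is an inflation of $\tau_r\CB$ if and only if $K\in\CB^-$ and the cone $Z$ of $K\to0$ satisfies $\Omega^rZ=0$. As $\Omega Z\cong K$, this means $\Omega^{r-1}K=0$. Thus $(\mathrm{A}_r)$ holds. An abelian $1$-truncated category is abelian by \cite[Remark~1.2.13]{MNO}.
\end{proof}

\section{The reconstruction of \texorpdfstring{$t$}{t}-structures}\label{sec:3}

\subsection{Towers}

\begin{definition}
A \emph{prolongation to level $N\ge n$} of an abelian $n$-truncated category $\CB$ is an abelian $N$-truncated category $\CB'$ with an exact equivalence $\CB\simeq\tau_n\CB'$. A \emph{tower} is a sequence $(\CB_n)_{n\ge1}$ in which $\CB_n$ is abelian $n$-truncated and $\CB_{n+1}$ is a prolongation of $\CB_n$.

We treat the given equivalences as inclusions. The union $\CB_\infty$ is then extriangulated, since each axiom involves only finitely many objects. A \emph{morphism of towers} is an exact functor $\CB_\infty\to\CB'_\infty$ taking each $\CB_n$ into $\CB'_n$.
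\end{definition}

Let $\CT$ be a triangulated category with a $t$-structure. The extension-closed subcategory $\CT^{[-n+1,0]}$ is abelian $n$-truncated by the main theorem of \cite{MNO}. Its subcategory $\CB^+$ is $\CT^{[-n+1,-1]}$, so $\Omega X=(\tau^{\le-1}X)[-1]$. Hence the extended hearts of $\CT$ form a tower.

For the converse we use the following construction.

\begin{fact}[{\cite{Hel}, \cite{KV}}]\label{fact:stab}
For a right triangulated category $\CR$, there are a triangulated category $S(\CR)$ and a right triangle functor $\CR\to S(\CR)$, universal among right triangle functors to triangulated categories. Every object of $S(\CR)$ is isomorphic to $X[-j]$ with $X\in\CR$ and $j\ge0$. For $X,Y\in\CR$, we have $S(\CR)(X,Y)=\varinjlim_j\CR(\Sigma^jX,\Sigma^jY)$.
\end{fact}

\begin{theorem}\label{thm:tower}
Every tower is equivalent to the tower of extended hearts of a triangulated category with a bounded $t$-structure. This category is unique up to $t$-exact equivalence. Moreover, $t$-exact triangle functors correspond, up to isomorphism, to morphisms of towers.
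\end{theorem}
\begin{proof}
Let $(\CB_n)$ be a tower, and put $\CR=\CB_\infty$ and $\CA=\CB_1$.

\textbf{Step 1: The triangulated category.} A morphism of $\CB_n$ has its fibre in $\CB_n=\tau_n\CB_{n+1}$. So it is an inflation of $\CB_{n+1}$ by Lemma~\ref{lem:An}(1). Thus all morphisms of $\CR$ are inflations, and (IF) holds trivially. By the duals of Proposition~\ref{prop:left} and Lemma~\ref{lem:Omega}(2), $\CR$ is right triangulated, $\Sigma$ is fully faithful, and $\partial^+\colon\BF(C,A)\to\CR(C,\Sigma A)$ is bijective.

Put $\CT=S(\CR)$. By Fact~\ref{fact:stab}, we may regard $\CR$ as a full subcategory of $\CT$. Every morphism $C\to A[1]$ with $A,C\in\CR$ is $\partial^+\delta$ for a unique $\delta$. A realization of $\delta$ completes it to a distinguished triangle. Hence $\CR$ is extension-closed in $\CT$, and $\partial^+$ identifies its extriangulated structure with the induced one.

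\textbf{Step 2: Orthogonality.} We claim that for $X\in\CR$ and $r\ge1$,
\begin{equation}\label{eq:orth}
X\in\CB_r\iff\CT(\CR[r],X)=0.
\end{equation}
Given $K\in\CR$, choose $N>r$ with $X\in\CB_N$ and $K\in\CB_{N-r}$. An $r$-fold suspension of $K$ in $\CB_N$ is isomorphic to $K[r]$. So Lemma~\ref{lem:An}(3) gives $\CT(K[r],X)\cong\CR(K,\Omega^rX)$, where $\Omega^rX$ does not depend on $N$ by Proposition~\ref{prop:trunc}. These groups vanish for all $K$ exactly when $\Omega^rX=0$. This proves the claim.

\textbf{Step 3: The $t$-structure.} For $X\in\CB_n$, Lemma~\ref{lem:An}(2) gives a conflation $X^+\xto{\epsilon_X}X\to A$ with $A\in\CA$, and $X^+\cong(\Omega X)[1]$. Hence $\CR=\CR[1]*\CA$. By induction,
\[
\CR[-j]=\CR*\CA[-1]*\cdots*\CA[-j]\qquad(j\ge1).
\]
By \eqref{eq:orth} and $\CR[1]\subset\CR$, we have $\CA[-i]\subset\CR^\perp$ for all $i\ge1$. Since $\CT=\bigcup_j\CR[-j]$, it follows that $\CT=\CR*\CR^\perp$. Therefore $\CT^{\le0}=\CR$ and $\CT^{\ge1}=\CR^\perp$ define a $t$-structure. Now \eqref{eq:orth} reads $\CB_n=\CT^{[-n+1,0]}$. In particular, the $t$-structure is bounded.

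\textbf{Step 4: Functors and uniqueness.} Consider an exact functor between extriangulated categories in which all morphisms are inflations. It preserves the conflations $A\to0\to\Sigma A$, so it is a right triangle functor. Conversely, a right triangle functor between such categories is exact, since $\partial^+$ is bijective.

Let $\CT'$ have a bounded $t$-structure. The union of its extended hearts is $\CT'^{\le0}$. The induced functor $S(\CT'^{\le0})\to\CT'$ is fully faithful and essentially surjective by Fact~\ref{fact:stab}. This gives uniqueness.

By the universal property, a morphism of towers extends to a triangle functor, uniquely up to isomorphism. The extension preserves the hearts, so it is $t$-exact by boundedness. Conversely, a $t$-exact functor restricts to a morphism of towers.
\end{proof}

We call an extriangulated category an \emph{$n$-extended heart} if it is exactly equivalent to $\CT^{[-n+1,0]}$ for some $t$-structure on some triangulated category $\CT$.

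\begin{corollary}\label{cor:real}
An abelian $n$-truncated category is an $n$-extended heart if and only if it is the $n$-th term of a tower.
\end{corollary}

\subsection{Prolongations of finite length}

In this subsection all categories are small. We regard an extriangulated category as a first-order structure whose sorts are objects, morphisms and extensions. The relations express sources and targets, composition, addition, the operations $a_*$ and $c^*$, and realization. The axioms of \cite{NP} are first-order sentences in this language.

Membership in $\CM$ and condition (DF) are first-order. By Definition~\ref{def:Omega}, the condition $\Omega^rX=0$ is expressed by a formula depending only on $r$. Hence Theorem~\ref{thm:abelian} shows that being abelian $n$-truncated is expressed by a first-order sentence. We may therefore use \L o\'s's theorem \cite[Section~4.1]{CK}: a sentence holds in an ultraproduct if and only if it holds in almost all factors.

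\begin{lemma}\label{lem:ultra}
For each $N\ge n$, let $\CC_N$ be an abelian $n$-truncated category with a prolongation to level $N$. Let $U$ be a non-principal ultrafilter on $\{N\mid N\ge n\}$. Then the ultraproduct $\prod_U\CC_N$ is an $n$-extended heart.
\end{lemma}
\begin{proof}
Let $\CC'_N$ be the prolongation, and put $\CB_r=\prod_U\tau_r\CC'_N$. This makes sense because $N\ge r$ for almost all $N$. By Proposition~\ref{prop:trunc} and \L o\'s's theorem, $\CB_r$ is abelian $r$-truncated and $\tau_r\CB_{r+1}=\CB_r$. So $(\CB_r)$ is a tower with $\CB_n\simeq\prod_U\CC_N$. Apply Corollary~\ref{cor:real}.
\end{proof}

\begin{theorem}\label{thm:finite}
The following holds.
\begin{enumerate}
\item Let $\CB$ be an abelian $n$-truncated category in which all the groups $\CB(X,Y)$ and $\BF(X,Y)$ are finite. Then $\CB$ is an $n$-extended heart if and only if it has a prolongation to every level $N\ge n$.
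\item A first-order sentence holds in all $n$-extended hearts if and only if there is $N\ge n$ such that it holds in all abelian $n$-truncated categories having a prolongation to level $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
An $n$-extended heart is prolonged by the $N$-extended heart of the same $t$-structure. This gives one implication in each statement.

(1) Suppose that $\CB$ has prolongations to all levels. By Lemma~\ref{lem:ultra}, its ultrapower is equivalent to $\CT^{[-n+1,0]}$ for some $\CT$ with a bounded $t$-structure. The ultrapower of a finite set is the set itself. So the diagonal functor from $\CB$ to its ultrapower is exact and is bijective on morphisms and on extensions. It identifies $\CB$ with an extension-closed subcategory of $\CT^{[-n+1,0]}$.

By Corollary~\ref{cor:exact}, the inclusion commutes with $\Omega$. It restricts to a fully faithful exact functor from the abelian category $\CA=\tau_1\CB$ to the heart of $\CT$. Thus $\CA$ is closed under kernels, cokernels and extensions in this heart. Consequently,
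\[
\CT'=\{X\in\CT\mid H^j(X)\in\CA\text{ for all }j\}
\]
is a triangulated subcategory to which the $t$-structure restricts. Its $n$-extended heart is $\CA[n-1]*\cdots*\CA[1]*\CA$.

This category is contained in $\CB$, because $\CB$ is extension-closed and contains $\CA[j]$ for $0\le j<n$ by Lemma~\ref{lem:An}(3). The reverse inclusion follows by iterating the conflation $(\Omega X)[1]\to X\to A$ with $A\in\CA$. Hence $\CB=\CT'^{[-n+1,0]}$.

(2) Suppose that no such $N$ exists. For each $N$, choose a category $\CC_N$ which has a prolongation to level $N$ and in which the sentence fails. By \L o\'s's theorem the sentence fails in $\prod_U\CC_N$, which is an $n$-extended heart by Lemma~\ref{lem:ultra}.
\end{proof}

\end{document}
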